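\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Perfect systems of non-commutative bi-orthogonal polynomials]
{Non-commutative multiple bi-orthogonal polynomials:\\ perfect systems and global solutions\\ of the Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doliwa showed that quasideterminants of formal bi-moments solve the non-commutative Hirota equations. For the bi-moments of an actual matrix measure, this gives a solution only if infinitely many block matrices are invertible. We prove that they all are, for Angelesco, Muttalib--Borodin and Cauchy bi-moments on disjoint intervals, whenever the weight is within a fixed distance of a scalar one. This distance is independent of the multi-index, of the scalar measure and of the size of the matrices. The resulting solutions of the Hirota and discrete-time Toda equations are global and uniformly bounded. In the Angelesco case we show that positive definiteness of the weight is never sufficient, and we find the critical condition number asymptotically, with the exact constant, for any number of short intervals.
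\end{abstract}
\maketitle

\section{Introduction}

A positive measure with infinite support has an orthogonal polynomial of every degree, and the same is true of a positive definite matrix measure \cite{DPS}. For several measures existence is a real question. A system is called perfect if its monic multiple orthogonal polynomials exist and are unique for all multi-indices. The classical examples are the systems of Angelesco \cite{NS} and of Nikishin \cite{FL}; see \cite{Kozhan} for a recent extension. Existence is also known for the scalar bi-orthogonal polynomials of Konhauser and Borodin \cite{Kon,Bor}, and for those with the Cauchy kernel \cite{BGS}. These results rest on counting sign changes or on total positivity, and neither method applies to non-commuting weights. Even for complex scalar Angelesco weights, the results of \cite{Y1,Y2} require regularity of the weights and concern large indices.

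On the algebraic side, the non-commutative Hirota system of Nimmo \cite{Nimmo} has many solutions given by quasideterminants \cite{GGRW,GNO}. Doliwa \cite{Dol} introduced non-commutative multiple bi-orthogonal polynomials and proved that their normalization functions solve this system. He also obtained a non-commutative version of the multidimensional Toda equations of \cite{ADMV}. His bi-moments generate a free field, and he points out that they may be interpreted as coming from matrix measures. Under that interpretation perfectness becomes a hypothesis, and where it fails the solution is singular. The corresponding invertibility is also assumed in the work of Li, Shi, Yu and Zhao \cite{LSYZ} on matrix Cauchy polynomials.

This paper has two aims. The first is to prove the hypothesis for three standard types of bi-moments with operator weights. Theorem~\ref{th:main} gives perfectness, together with an estimate of all the normalization functions that is uniform on the whole lattice. No regularity of the measure or of the weight is needed. We have not found this statement in the literature even for complex scalar weights. The second aim is to determine how much non-commutativity perfectness can tolerate. Theorem~\ref{th:sharp} shows that positive definite Angelesco weights have a finite critical condition number, and computes it asymptotically for short intervals.

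The proof begins with a classical device, which views a multiple orthogonal polynomial as a product of ordinary orthogonal polynomials for varying weights \cite{NS}. In bases adapted to these factors, the scalar bi-moment matrix differs from the identity by a matrix of bounded Hilbert--Schmidt norm. Its determinant is an exponential average, which Jensen's inequality bounds from below. Hence its inverse is bounded uniformly in the index, and such a bound survives operator perturbations.

Section~\ref{sec:prel} recalls the formal theory and collects the scalar estimates. Section~\ref{sec:main} contains the main theorem and its consequences for the Hirota system. The critical condition number is studied in Section~\ref{sec:sharp}, and the discrete-time evolution in Section~\ref{sec:toda}.

\section{Preliminaries}\label{sec:prel}

\subsection{Bi-moments and the non-commutative Hirota system}
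Let $\mathcal A$ be the algebra of bounded operators on a separable complex Hilbert space $H$; for $\dim H<\infty$ it is a matrix algebra. Given bi-moments $\nu^{(k)}_{ij}\in\mathcal A$, where $k=1,\dots,r$ and $i,j\in\NN_0$, and a polynomial $Q(y)=\sum_j y^jb_j$ over $\mathcal A$, put $(x^i,Q)_{(k)}=\sum_j\nu^{(k)}_{ij}b_j$. The \emph{conditions of index} $\bs\in\NN_0^r$ are
\begin{equation*}
(x^i,Q)_{(k)}=0,\qquad 0\le i<s_k,\quad k=1,\dots,r.
\end{equation*}
Write $|\bs|=s_1+\dots+s_r$. Let $\mathcal M_{\bs}$ be the square block matrix $(\nu^{(k)}_{ij})$ with rows $(k,i)$, $i<s_k$, and columns $j<|\bs|$. The index $\bs$ is \emph{normal} if $\mathcal M_{\bs}$ is invertible, and the system is \emph{perfect} if all indices are normal. For a normal index, exactly one monic polynomial
\[
Q_{\bs}(y)=y^{|\bs|}-S_{\bs}\,y^{|\bs|-1}+\dots
\]
satisfies the conditions of index $\bs$. Its normalization function $\rho^{(k)}_{\bs}=(x^{s_k},Q_{\bs})_{(k)}$ is the Schur complement of $\mathcal M_{\bs}$ in $\mathcal M_{\bs+\be_k}$, that is, the quasideterminant considered in \cite{Dol}.

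The next statement is the main result of \cite{Dol}. We include a proof because $\mathcal A$ is not a division ring.

\begin{Prop}\label{prop:Dol}
For a perfect system all the $\rho^{(k)}_{\bs}$ are invertible, and for $i\ne j$
\begin{equation}\label{eq:lin}
Q_{\bs+\be_j}-Q_{\bs+\be_i}=Q_{\bs}U^{(ij)}_{\bs},\qquad
U^{(ij)}_{\bs}:=[\rho^{(i)}_{\bs}]^{-1}\rho^{(i)}_{\bs+\be_j}=S_{\bs+\be_i}-S_{\bs+\be_j}.
\end{equation}
In particular, the $\rho^{(k)}$ solve the non-commutative Hirota system
\begin{equation}\label{eq:H}
U^{(ij)}_{\bs}+U^{(ji)}_{\bs}=0,\qquad U^{(ij)}_{\bs}+U^{(jk)}_{\bs}+U^{(ki)}_{\bs}=0,\qquad i,j,k\ \text{distinct}.
\end{equation}
\end{Prop}
\begin{proof}
The Schur complement of an invertible block in an invertible matrix is invertible. A polynomial of degree at most $|\bs|$ that satisfies the conditions of index $\bs$ equals $Q_{\bs}$ times its coefficient at $y^{|\bs|}$. Therefore $Q_{\bs+\be_j}-Q_{\bs+\be_i}=Q_{\bs}(S_{\bs+\be_i}-S_{\bs+\be_j})$. It remains to apply $(x^{s_i},\cdot)_{(i)}$.
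\end{proof}
The linear problem \eqref{eq:lin} is printed with the opposite sign in \cite{Dol}, which does not affect \eqref{eq:H}.

\subsection{Bi-moments of operator-valued measures}
Fix disjoint intervals $\Delta_k=[c_k-\ell_k,c_k+\ell_k]$, $k=1,\dots,r$, numbered from left to right. Let $\Delta$ be their union and $I$ its convex hull. We consider bi-moments of \emph{graph type} and of \emph{Cauchy type}:
\begin{align}
\nu^{(k)}_{ij}&=\int_{\Delta_k}x^if(x)^j\,V(x)\,d\mu(x), \tag{G}\\
\nu^{(k)}_{ij}&=\int_{\Delta_k}\int_{\Delta_0}\frac{x^iy^j}{x-y}\,V(x)V(y)\,d\mu(y)\,d\mu(x). \tag{C}
\end{align}
In (G), $f\in C^5(I)$ is a fixed function with $f'>0$. The choice $f(x)=x$ gives Angelesco systems, and $f(x)=x^\theta$ with $\theta>0$ and $I\subset(0,\infty)$ gives the Muttalib--Borodin type. In (C), $\Delta_0=[c_0-\ell_0,c_0+\ell_0]$ is a further interval, lying to the left of $I$ and disjoint from it. The usual kernel $1/(x+y)$ is obtained by reflecting $y$.

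Throughout, $\mu$ is a finite positive measure whose support is infinite in each interval. The weight $V$ is a bounded, weakly measurable function with values in $\mathcal A$; it need not be self-adjoint. For the scalar system, $V=1$, we write $q_{\bs}$, $\varrho^{(k)}_{\bs}$, $u^{(ij)}_{\bs}$ in place of $Q_{\bs}$, $\rho^{(k)}_{\bs}$, $U^{(ij)}_{\bs}$. The following lemma is classical in substance, cf.\ \cite{NS,KV}.

\begin{Lem}\label{lem:zeros}
The scalar system is perfect. In type (G), $q_{\bs}$ has $s_k$ simple zeros inside each $f(\Delta_k)$. In type (C), it has $|\bs|$ simple zeros inside $\Delta_0$. If two linearly independent real polynomials of degree at most $|\bs|+1$ satisfy the scalar conditions of index $\bs$, then their real zeros are simple and strictly alternate.
\end{Lem}
\begin{proof}
Let a real polynomial $q\neq0$ satisfy the conditions of index $\bs$. In type (G), $q\circ f$ is orthogonal on $\Delta_k$ to the polynomials of degree less than $s_k$, so it changes sign there at least $s_k$ times. In type (C) the same orthogonality holds for
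\[
\Psi(x)=\int_{\Delta_0}\frac{q(y)\,d\mu(y)}{x-y},
\]
so $\Psi$ has $s_k$ distinct zeros inside each $\Delta_k$. Let $Z$ be the monic polynomial with these $|\bs|$ zeros. Partial fractions give
\begin{equation}\label{eq:Z}
\int_{\Delta_0}y^jq(y)\,\frac{d\mu(y)}{Z(y)}=0,\qquad j<|\bs|,
\end{equation}
so $q$ changes sign at least $|\bs|$ times inside $\Delta_0$. In both types $\deg q\ge|\bs|$, which proves the first three claims.

If $\deg q\le|\bs|+1$, then $|\bs|$ sign changes leave no room for a multiple real zero. Apply this to all non-trivial combinations of the two given polynomials. Their Wronskian then has no real zeros, and the last claim follows.
\end{proof}

\subsection{Estimates for orthogonal polynomial ensembles}\label{sec:ope}
Let $\sigma$ be a finite positive measure on the union of our intervals, including $\Delta_0$ in type (C), with infinite support in each. Let $\Omega_k$ be a monic orthogonal polynomial of $\sigma|_{\Delta_k}$, extended by zero outside $\Delta_k$, and assume that $\|\Omega_k\|=1$ in $L^2(\sigma)$. Denote the zeros of all these polynomials by $\xi_1,\dots,\xi_N$, with $\xi_a\in\Delta_{k(a)}$. Put
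\[
p_a(x)=\frac{\Omega_{k(a)}(x)}{x-\xi_a},\qquad m_a=\|p_a\|^2,\qquad v_a=\frac{p_a}{\sqrt{m_a}},\qquad T=\sum_k\ell_k^2 .
\]
Square brackets denote divided differences.

\begin{Lem}\label{lem:basis}
The functions $v_a$ and $\Omega_k$ together form an orthonormal system, and
\begin{equation}\label{eq:T}
\sum_{k(a)=k}\frac1{m_a}\le\ell_k^2 .
\end{equation}
The functionals $D_{ab}(g)=\int g\,v_av_b\,d\sigma-\delta_{ab}\,g(\xi_a)$ satisfy
\begin{equation}\label{eq:D}
|D_{ab}(g)|\le\frac{\|g''\|_\infty}{2\sqrt{m_am_b}} .
\end{equation}
\end{Lem}
\begin{proof}
We may restrict attention to one interval $\Delta_k$. The polynomial $p_a$ has lower degree than $\Omega_k$, and for $a\ne b$ the product $p_ap_b$ is $\Omega_k$ times a polynomial of lower degree. This gives the orthogonality. Next,
\[
\int(x-c_k)\Omega_kp_a\,d\sigma=\int(x-\xi_a)\Omega_kp_a\,d\sigma=1,
\]
so \eqref{eq:T} is Bessel's inequality for the function $(x-c_k)\Omega_k$. Finally, insert Newton's formula
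\[
g(x)=g(\xi_a)+g[\xi_a,\xi_b](x-\xi_a)+g[\xi_a,\xi_b,x](x-\xi_a)(x-\xi_b)
\]
into $D_{ab}$. The linear term integrates to zero, which leaves
\[
D_{ab}(g)=(m_am_b)^{-1/2}\int g[\xi_a,\xi_b,x]\,\Omega_k(x)^2\,d\sigma(x).\qedhere
\]
\end{proof}

Let $\EE$ denote the expectation with respect to the probability measure
\[
\frac1{N!}\,\det\bigl(v_a(x_i)\bigr)^2\,d\sigma(x_1)\cdots d\sigma(x_N).
\]
Almost surely each interval contains as many points $x_i$ as nodes $\xi_a$. Take a function $\chi$ of class $C^2$ on each interval, and a symmetric function $\varphi$ of class $C^4$ on each product of two intervals. Define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{i<j}\varphi(x_i,x_j)-\sum_{i,b}\varphi(x_i,\xi_b)+\sum_{a\le b}\varphi(\xi_a,\xi_b)+\sum_a\chi(\xi_a)-\sum_i\chi(x_i).
\end{equation}
Although $\Phi$ has of the order of $N^2$ terms, it obeys a bound that involves neither $N$ nor $\sigma$.

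\begin{Lem}\label{lem:Jensen}
We have
\[
\log\EE\,e^\Phi\ge-\frac{T^2}4\|\partial_x^2\partial_y^2\varphi\|_\infty-\frac T2\bigl(\|\partial_x^2\varphi\|_\infty+\|\chi''\|_\infty\bigr).
\]
\end{Lem}
\begin{proof}
Put $L_{ab}(g)=\int g\,v_av_b\,d\sigma$. Expanding the two determinants and using orthonormality, we get the standard formulas
\[
\EE\sum_ig(x_i)=\sum_aL_{aa}(g),\qquad
\EE\sum_{i<j}\varphi(x_i,x_j)=\sum_{a<b}(L_{aa}\otimes L_{bb}-L_{ab}\otimes L_{ab})\varphi .
\]
Substitute them into \eqref{eq:Phi} and use the symmetry of $\varphi$. The terms combine to
\[
\EE\,\Phi=\sum_{a<b}(D_{aa}\otimes D_{bb}-D_{ab}\otimes D_{ab})\varphi-\sum_aD_{aa}\bigl(\varphi(\cdot,\xi_a)+\chi\bigr).
\]
By \eqref{eq:D}, applied in each variable, the term with indices $a<b$ has modulus at most $\|\partial_x^2\partial_y^2\varphi\|_\infty/(2m_am_b)$. The last sum is estimated directly by \eqref{eq:D}. Now use \eqref{eq:T} and Jensen's inequality $\log\EE\,e^\Phi\ge\EE\,\Phi$.
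\end{proof}

We shall combine this with a form of Carleman's inequality, cf.\ \cite{Simon}. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{Lem}\label{lem:Carleman}
If a real square matrix $G$ satisfies $\|G-1\|_2\le M$, $|\tr(G-1)|\le M$ and $|\det G|\ge e^{-M}$, then $\|G^{-1}\|^2\le\exp(1+4M+M^2)$.
\end{Lem}
\begin{proof}
The eigenvalues $\lambda_j$ of $G^*G$ satisfy
\[
\sum_j(\lambda_j-1-\log\lambda_j)=2\tr(G-1)+\|G-1\|_2^2-2\log|\det G|\le4M+M^2 .
\]
All terms on the left are non-negative, so $-\log\lambda_j\le1+4M+M^2$ for every $j$.
\end{proof}

\section{Perfect systems of non-commutative multiple bi-orthogonal polynomials}\label{sec:main}

\begin{Th}\label{th:main}
Consider bi-moments of type (G) or (C). There is a constant $C\geq1$, depending only on the intervals and, in type (G), on $f$, with the following property. For every $H$, every $\mu$ and every weight $V$ with
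\[
\eps:=\sup_x\|V(x)-1\|\le\frac1{2C},
\]
the system is perfect, and
\begin{equation}\label{eq:main}
\bigl\|\rho^{(k)}_{\bs}/\varrho^{(k)}_{\bs}-1\bigr\|\le C\eps\qquad\text{for all }\bs\in\NN_0^r,\quad k=1,\dots,r.
\end{equation}
\end{Th}

In the proof, ``bounded'' and $O(\cdot)$ refer to constants that depend only on the intervals and on $f$. We fix $\bs$, and write $n=|\bs|$, $q=q_{\bs}$ and $\varrho_k=\varrho^{(k)}_{\bs}$. For each type we shall construct a measure $d\sigma=w\,d\mu$ as in Section~\ref{sec:ope}, with $\deg\Omega_k=s_k$ for $k\ge1$.

Put $\Omega=\Omega_1+\dots+\Omega_r$. Let $F\colon\CC^n\to L^2(\Delta,\sigma)$ be the isometry whose columns are the $v_a$ with $k(a)\ge1$, so that $F^*\Omega=0$. Scalar operators are tensored with the identity of $H$, which does not change their norms. Functions such as $\Omega$ are regarded as maps $H\to L^2(\sigma;H)$, and $V$ acts by multiplication.

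\begin{Lem}\label{lem:E}
Let $E\colon\CC^n\to L^2(\Delta,\sigma)$ have the columns $E_b=v_b+\Omega R_b/\sqrt{m_b}$, where the functions $R_b$ and $R_b'$ are bounded on $\Delta$. Then $\|E\|$, $\|F^*E-1\|_2$ and $\tr(F^*E-1)$ are bounded.
\end{Lem}
\begin{proof}
By \eqref{eq:T} we have $\|E-F\|_2^2\le rT\max_b\|R_b\|_\infty^2$, which gives the first two claims. Since $p_b$ is orthogonal to $\Omega$,
\[
\tr(F^*E-1)=\sum_b\frac1{m_b}\int p_b\,\Omega\,\bigl(R_b-R_b(\xi_b)\bigr)\,d\sigma=\sum_b\frac1{m_b}\int\Omega_{k(b)}^2R_b[\xi_b,x]\,d\sigma .
\]
The modulus of this sum is at most $T\max_b\|R_b'\|_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for the graph type}\label{sec:G}
Let $\xi_1,\dots,\xi_n$ be the zeros of $q\circ f$, and let $\Omega_k$ be the monic polynomial formed from those in $\Delta_k$. By orthogonality, $\varrho_k=\int\Omega_k\,q(f)\,d\mu$, and the integrand has constant sign. Hence the function
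\[
w=\frac{q\circ f}{\varrho_k\Omega_k}\qquad\text{on }\Delta_k
\]
is continuous and positive. For $d\sigma=w\,d\mu$, the polynomial $\Omega_k$ is orthogonal and has norm one. Define
\[
E_b(x)=\frac{\Omega(x)}{\sqrt{m_b}}\,\frac{f'(\xi_b)}{f(x)-f(\xi_b)} .
\]
Lemma~\ref{lem:E} applies, with $R_b=-f[\xi_b,\xi_b,x]/f[\xi_b,x]$ on $\Delta_{k(b)}$ and $R_b=f'(\xi_b)/(f(x)-f(\xi_b))$ on the other intervals.

The polynomials $q(y)/(y-f(\xi_b))$ form a basis of the polynomials of degree less than $n$. So the monic polynomials $Q$ of degree $n$ over $\mathcal A$ correspond to the columns $c\in\mathcal A^n$ through
\[
Q\circ f=\varrho_k\,w\,(\Omega+Ec)\qquad\text{on }\Delta_k .
\]
The $v_a$ with $k(a)=k$ span the polynomials of degree less than $s_k$ on $\Delta_k$. Thus $G(V):=F^*VE$ is $\mathcal M_{\bs}$ multiplied on both sides by invertible scalar matrices. The conditions of index $\bs$ and the normalization functions take the form
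\begin{equation}\label{eq:cond}
F^*V(\Omega+Ec)=0,\qquad\rho^{(k)}_{\bs}/\varrho_k=\Omega_k^*V(\Omega+Ec).
\end{equation}

By Andr\'eief's identity,
\[
\det G(1)=\EE\,\bigl[\det(E_b(x_i))/\det(v_b(x_i))\bigr].
\]
After the common factors $\Omega(x_i)$ and $m_b^{-1/2}$ are cancelled, the numerator is $\prod_bf'(\xi_b)$ times a Cauchy determinant in the variables $f(x_i)$, $f(\xi_b)$. The denominator is a product of $r$ Cauchy determinants in the variables $x_i$, $\xi_b$, one for each interval. Label the points so that $x_a\in\Delta_{k(a)}$. Cauchy's formula then gives for the quotient
\[
\frac{\prod_{a<b}\omega(x_a,x_b)\,\prod_{a\le b}\omega(\xi_a,\xi_b)}{\prod_{a,b}\omega(x_a,\xi_b)},
\]
where $\omega(x,y)=f[x,y]$ if $x$ and $y$ lie in the same interval, and $\omega(x,y)=|f(x)-f(y)|$ otherwise. This is $e^\Phi$ with $\varphi=\log\omega$ and $\chi=0$. By Lemmas~\ref{lem:Jensen}, \ref{lem:Carleman} and~\ref{lem:E}, $\|G(1)^{-1}\|$ is bounded.

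Since $\|G(V)-G(1)\|\le\eps\|E\|$, the operator $G(V)$ has a bounded inverse for all $\eps$ below a threshold that depends only on the intervals and on $f$. Then $\bs$ is normal, and \eqref{eq:cond} gives
\begin{gather*}
c=-G(V)^{-1}F^*(V-1)\Omega=O(\eps),\\
\rho^{(k)}_{\bs}/\varrho_k-1=\Omega_k^*(V-1)\Omega+\Omega_k^*VEc=O(\eps).
\end{gather*}
Any sufficiently large $C$ has the required property. \qed

\subsection{Proof of Theorem~\ref{th:main} for the Cauchy type}
Take $\Psi$ and $Z$ from the proof of Lemma~\ref{lem:zeros}. Denote the zeros of $Z$ by $\xi_b$ and the zeros of $q$ by $\xi_\alpha$; Greek indices will refer to $\Delta_0$. On $\Delta_0$ put
\[
\Omega_0=q,\qquad w=\frac1{\varrho_0Z},\qquad\text{where }\ \varrho_0=\int_{\Delta_0}\frac{q^2\,d\mu}{Z}.
\]
Then $w>0$, and by \eqref{eq:Z} the polynomial $\Omega_0$ is orthogonal for $d\sigma=w\,d\mu$ and has norm one. The function
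\[
h(x)=\int_{\Delta_0}\frac{\Omega_0(y)^2\,d\sigma(y)}{x-y}
\]
is the Cauchy transform of a probability measure on $\Delta_0$. So it is positive on $I$, and $h$, $1/h$, $h'$, $h''$ are bounded there.

The polynomial $(Z(y)q(x)-Z(x)q(y))/(x-y)$ has degree less than $n$ in each variable. Hence, for $y\in\Delta_0$ and suitable constants $N_{b\alpha}$,
\begin{equation}\label{eq:Bez}
\frac{Z(y)q(x)}{Z(x)(x-y)}=\frac{q(y)}{x-y}+\sum_{b,\alpha}\frac{N_{b\alpha}\,p_\alpha(y)}{x-\xi_b}.
\end{equation}
Setting $x=\xi_\alpha$ shows that $(N_{b\alpha})$ is the inverse of the Cauchy matrix $(1/(\xi_\alpha-\xi_b))$. Integrating \eqref{eq:Bez} against $\Omega_0\,d\sigma$ gives $\Psi=\varrho_0hZ/q$.

For $k\geq 1$ let $\Omega_k$ be the monic polynomial formed from the zeros of $Z$ in $\Delta_k$, and put $w=\Psi/(\varrho_k\Omega_k)$ on $\Delta_k$. As in Section~\ref{sec:G}, $w>0$, and $\Omega_k$ is an orthogonal polynomial of norm one.

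Let $F_0$ be the isometry with columns $v_\alpha$. Define the columns of $E$ and an invertible matrix $Y$ by
\[
E_b(x)=\frac{\Omega(x)\,h(\xi_b)}{\sqrt{m_b}\,h(x)(x-\xi_b)},\qquad
Y_{\alpha b}=\frac{h(\xi_b)}{\sqrt{m_\alpha m_b}\,(\xi_\alpha-\xi_b)} .
\]
Define integral operators $J,K\colon L^2(\Delta_0,\sigma)\to L^2(\Delta,\sigma)$ by the kernels
\[
J(x,y)=\frac{\Omega(x)\Omega_0(y)}{h(x)(x-y)},\qquad K(x,y)=\frac{\Omega(x)Z(y)q(x)}{h(x)Z(x)(x-y)} .
\]
Lemma~\ref{lem:E} applies to $E$, with $R_b=h(\xi_b)\,(1/h)[\xi_b,x]$ on $\Delta_{k(b)}$. The norm $\|J\|_2$ is bounded, and by \eqref{eq:T} so is $\|Y\|_2$. Moreover $J\Omega_0=\Omega$, and \eqref{eq:Bez} reads
\[
K=J+EY^{-1}F_0^* .
\]
The formula for $\Psi$ gives, for any bounded function $g$ on $\Delta_0$,
\[
\int_{\Delta_0}\frac{g(y)\,d\mu(y)}{x-y}=\varrho_k\,w(x)\,(Kg)(x),\qquad x\in\Delta_k .
\]

Write a monic polynomial of degree $n$, restricted to $\Delta_0$, as $Q=\Omega_0+F_0d$ with $d\in\mathcal A^n$. The conditions of index $\bs$ become $F^*VKVQ=0$, and $\mathcal M_{\bs}$ is $F^*VKVF_0$ multiplied on both sides by invertible scalar matrices. With the additional unknown $c=Y^{-1}F_0^*VQ$, the conditions are equivalent to
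\begin{equation}\label{eq:block}
\mathcal G(V)\begin{pmatrix}c\\ d\end{pmatrix}=-\begin{pmatrix}F^*VJV\Omega_0\\ F_0^*V\Omega_0\end{pmatrix},\qquad
\mathcal G(V)=\begin{pmatrix}F^*VE&F^*VJVF_0\\-Y&F_0^*VF_0\end{pmatrix}.
\end{equation}
The Schur complement of the block $-Y$ is $F^*VKVF_0$. So $\bs$ is normal exactly when $\mathcal G(V)$ is invertible, and
\[
|\det\mathcal G(1)|=|\det Y\,\det(F^*KF_0)| .
\]

The matrix $\mathcal G(1)-1$ has bounded Hilbert--Schmidt norm and bounded trace. To estimate the determinant, we apply Andr\'eief's identity twice:
\[
\det Y\,\det(F^*KF_0)=\EE\left[\frac{\det Y\,\det(K(x_i,y_j))}{\det(v_a(x_i))\,\det(v_\alpha(y_j))}\right].
\]
Here $\EE$ is the expectation of Section~\ref{sec:ope} for the $2n$ points $x_i\in\Delta$ and $y_j\in\Delta_0$. Let $\mathcal V$ denote the modulus of a Vandermonde product. Cauchy's formula gives
\begin{align*}
|\det Y|&=\frac{\mathcal V(\{\xi_b\})\,\mathcal V(\{\xi_\alpha\})\prod_bh(\xi_b)}{\prod_{\alpha,b}|\xi_\alpha-\xi_b|\,\prod_b\sqrt{m_b}\,\prod_\alpha\sqrt{m_\alpha}},\\
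|\det(K(x_i,y_j))|&=\frac{\mathcal V(\{x_i\})\,\mathcal V(\{y_j\})}{\prod_{i,j}|x_i-y_j|}\prod_i\frac{|\Omega(x_i)q(x_i)|}{h(x_i)|Z(x_i)|}\prod_j|Z(y_j)| .
\end{align*}
On each interval, $|\det(p_a(x_i))|$ is the product of $\mathcal V$ of the points and $\mathcal V$ of the nodes. When the points are listed in increasing order, all four determinants have fixed signs.

The quotient under $\EE$ is therefore $\pm e^\Phi$, with a fixed sign, for the following data. We take $\chi=\log h$ on $\Delta$ and $\chi=0$ on $\Delta_0$, and
\[
\varphi(x,y)=\begin{cases}0&\text{if $x,y$ lie in the same interval},\\ -\log|x-y|&\text{if exactly one of them lies in $\Delta_0$},\\ \log|x-y|&\text{otherwise}.\end{cases}
\]
By Lemmas~\ref{lem:Jensen} and~\ref{lem:Carleman}, $\|\mathcal G(1)^{-1}\|$ is bounded.

For $\eps\le1$ we have $\mathcal G(V)-\mathcal G(1)=O(\eps)$. So $\mathcal G(V)$ has a bounded inverse for small $\eps$. The right side of \eqref{eq:block} vanishes at $V=1$, hence it is $O(\eps)$, and so are $c$ and $d$. Finally,
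\[
\rho^{(k)}_{\bs}/\varrho_k=\Omega_k^*V\bigl(JV(\Omega_0+F_0d)+Ec\bigr)=\Omega_k^*J\Omega_0+O(\eps)=1+O(\eps).\qed
\]

\subsection{Global solutions of the Hirota system}
Let $D$ be the length of $f(I)$ in type (G), and the length of $\Delta_0$ in type (C). In type (G), let $\delta$ be the smallest gap between the intervals $f(\Delta_k)$.

\begin{Cor}\label{cor:H}
Under the assumptions of Theorem~\ref{th:main}, the functions $\rho^{(k)}$ solve the Hirota system \eqref{eq:H} on the whole of $\NN_0^r$, without singularities, and
\[
\|U^{(ij)}_{\bs}-u^{(ij)}_{\bs}\|\le4CD\eps,\qquad\|U^{(ij)}_{\bs}\|\le3D .
\]
In type (G) we also have $\|[U^{(ij)}_{\bs}]^{-1}\|\le3/\delta$.
\end{Cor}
\begin{proof}
The first statement follows from Proposition~\ref{prop:Dol}. By \eqref{eq:main}, $U^{(ij)}_{\bs}=u^{(ij)}_{\bs}\,\Theta^{-1}\Theta'$, where $\Theta$ and $\Theta'$ are within $C\eps\le1/2$ of the identity. So it suffices to show that $|u^{(ij)}_{\bs}|\le D$ and, in type (G), that $|u^{(ij)}_{\bs}|\ge\delta$.

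By \eqref{eq:lin}, $u^{(ij)}_{\bs}$ is the difference between the sums of the zeros of $q_{\bs+\be_i}$ and of $q_{\bs+\be_j}$. These zeros alternate by Lemma~\ref{lem:zeros}. Thus $|u^{(ij)}_{\bs}|$ is the total length of the disjoint segments joining corresponding zeros, which is at most $D$. In type (G), the two polynomials have different numbers of zeros to the left of any gap lying between $f(\Delta_i)$ and $f(\Delta_j)$. Such a gap is therefore contained in one of the segments.
\end{proof}

\begin{Rem}
These solutions are non-commutative in general. In type (G) we have $S_{\be_k}=[\nu^{(k)}_{00}]^{-1}\nu^{(k)}_{01}$. On $\Delta_k$ take $V=1+\psi X_k$, where $\psi$ is a bounded real function with $\int_{\Delta_k}\psi\,d\mu=0\neq\int_{\Delta_k}\psi f\,d\mu$. This adds to $S_{\be_k}$ a non-zero multiple of $X_k$, and $X_1,\dots,X_r$ are arbitrary small operators.
\end{Rem}

\section{Non-commutative multiple orthogonal polynomials:\\ the critical condition number}\label{sec:sharp}

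From now on we consider the Angelesco case, which is type (G) with $f(x)=x$. In this section $r\geq2$. Let $\kappa_*$ be the supremum of those $\kappa\geq1$ for which the system is perfect for all $H$, all $\mu$ and all self-adjoint weights with $1\le V(x)\le\kappa$. A positive scalar factor of $V$ can be absorbed into $\mu$, so this is a restriction only on the pointwise condition number of the weight. It is convenient to replace $\kappa$ by the angle $\beta$ given by
\[
\sin\beta=\frac{\kappa-1}{\kappa+1},\qquad\text{equivalently}\qquad 2\tan\beta=\sqrt\kappa-\frac1{\sqrt\kappa},
\]
and $\kappa_*$ by the corresponding angle $\beta_*$. Let $\Lambda$ and $\Lambda'$ be the operator norms of the $r\times r$ matrices with zero diagonals and with entries, respectively,
\[
\frac{\sqrt{\ell_k\ell_l}}{c_k-c_l},\qquad\frac{\sqrt{\ell_k\ell_l}\,(\ell_k+\ell_l)}{|c_k-c_l|\operatorname{dist}(\Delta_k,\Delta_l)},\qquad k\ne l .
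\]
The first matrix has the form known from the weighted Hilbert inequality \cite{MV}.

\begin{Th}\label{th:sharp}
\begin{enumerate}
\item For every system of intervals, $1<\kappa_*<\infty$.
\item If $\Lambda'<1$, then $\tan\beta_*\ge(1-\Lambda')/(\Lambda+\Lambda')$.
\item For the intervals $[c_k-\eta\ell_k,c_k+\eta\ell_k]$, with $\Lambda$ computed at $\eta=1$,
\[
\kappa_*=\frac4{\eta^2\Lambda^2}\,\bigl(1+O(\eta)\bigr),\qquad\eta\to0 .
\]
\item For $\Delta_1=[-L,-1]$ and $\Delta_2=[1,L]$, where $L\ge16^n$ for an integer $n\ge15$, we have $\beta_*\le6\pi/(n-2)$. Hence $\kappa_*=1+O(1/\log L)$ as $L\to\infty$.
\end{enumerate}
All the upper bounds are witnessed by real symmetric $2\times2$ weights.
\end{Th}

For example, two intervals of half-length $\ell$ with centres at distance $d\gg\ell$ have $\kappa_*\sim4d^2/\ell^2$. The upper bounds come from the following construction.

\begin{Lem}\label{lem:counter}
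Let $P$ be a complex polynomial of degree less than $|\bs|$, and let $X\subset\Delta$ be a finite set with at least $s_k$ points in each $\Delta_k$. Suppose that $g\colon X\to\CC$ satisfies
\[
\sum_{x\in X\cap\Delta_k}x^ig(x)=0,\qquad i<s_k,\quad k=1,\dots,r,
\]
and that $Pg\ne0$ and $|\arg(g/P)|<\beta$ on $X$. Then $\bs$ is not normal for some $\mu$ with support $\Delta$ and some real symmetric $2\times2$ weight with $1\le V\le\kappa$.
\end{Lem}
\begin{proof}
Solving Vandermonde systems, we find for small $t>0$ a function $g_t=g+O(t)$ on $X$ such that
\[
\sum_{x\in X\cap\Delta_k}x^ig_t(x)+t\int_{\Delta_k}x^iP(x)\,dx=0,\qquad i<s_k .
\]
For small $t$ we still have $|\arg(g_t/P)|<\beta$. Identify $\CC$ with $\RR^2$. The matrix $\operatorname{diag}(1,\kappa)$ turns the vectors $(\sqrt\kappa,\pm1)$ by the angles $\pm\beta$, so it turns suitable vectors by every intermediate angle. Conjugating it by rotations, we obtain for each $x\in X$ a matrix $V(x)$ and a mass $\mu_x>0$ with $\mu_xV(x)P(x)=g_t(x)$.

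Put $V=1$ outside $X$, and $d\mu=t\,dx+\sum_x\mu_x\delta_x$. The coefficients of $P$, regarded as vectors in $\RR^2$, form a non-zero element of the kernel of $\mathcal M_{\bs}$.
\end{proof}

For an interval with $s_k=1$ we use two points $x^\pm\in\Delta_k$. If the angle between $P(x^+)$ and $P(x^-)$ is $2\theta\in(0,\pi]$, then we can choose $g(x^+)=-g(x^-)$ so that
\begin{equation}\label{eq:two}
|\arg(g/P)|=\frac\pi2-\theta\qquad\text{at both points}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(1) If $1\le V\le\kappa$, then the weight $2V/(\kappa+1)$ has $\eps\le\sin\beta$. So $\kappa_*>1$ by Theorem~\ref{th:main}. For the other inequality take $\bs=\be_1+\be_2$ and $P(x)=x-\mathrm i$. The endpoints of each interval give $\theta>0$ in \eqref{eq:two}, so Lemma~\ref{lem:counter} applies with some $\beta<\pi/2$.

(2) We use the notation of Section~\ref{sec:G}. Let $\Gamma$ multiply by $\sqrt{\ell_k}$ both the functions on $\Delta_k$ and the coordinates $a$ with $k(a)=k$. It commutes with $V$ and intertwines $F$. So $\bs$ is normal if and only if $F^*V\tilde E$ is invertible, where $\tilde E=\Gamma E\Gamma^{-1}=F+R$. For $z\in\CC^n$,
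\[
(Rz)(x)=\Omega_k(x)\sum_{l\ne k}\sqrt{\ell_k\ell_l}\sum_{k(b)=l}\frac{z_b}{\ell_l\sqrt{m_b}}\,\frac1{x-\xi_b},\qquad x\in\Delta_k .
\]
By \eqref{eq:T} and the Cauchy--Schwarz inequality,
\[
\sum_{k(b)=l}\frac{|z_b|}{\ell_l\sqrt{m_b}}\le\Bigl(\sum_{k(b)=l}|z_b|^2\Bigr)^{1/2}.
\]
Write $R=R^0+R^1$, where $R^0$ is obtained by replacing $1/(x-\xi_b)$ with $1/(c_k-c_l)$. The error of this replacement is at most $(\ell_k+\ell_l)/(|c_k-c_l|\operatorname{dist}(\Delta_k,\Delta_l))$. Therefore $\|R^0\|\le\Lambda$ and $\|R^1\|\le\Lambda'$.

The range of $R^0$ lies in the span of the $\Omega_k$, so $F^*R^0=0$. Hence $\tilde G:=F^*\tilde E=1+F^*R^1$ satisfies $\|\tilde G^{-1}\|\le1/(1-\Lambda')$. The two summands in
\[
\tilde E\tilde G^{-1}=F+(1-FF^*)R\,\tilde G^{-1}
\]
have orthogonal ranges. Thus $\|\tilde E\tilde G^{-1}\|^2\le1+\tau^2$, where $\tau=(\Lambda+\Lambda')/(1-\Lambda')$. Consequently
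\[
F^*V\tilde E\tilde G^{-1}=1+F^*(V-1)\tilde E\tilde G^{-1}
\]
is invertible whenever $\eps\sqrt{1+\tau^2}<1$. For $\eps\le\sin\beta$ this holds if $\tan\beta<1/\tau$.

(3) For the scaled intervals the two norms are $\eta\Lambda$ and $O(\eta^2)$. So (2) gives $\cot\beta_*\le\eta\Lambda+O(\eta^2)$.

For the opposite inequality, note that a real skew-symmetric matrix of norm $\Lambda$ has the eigenvalue $\mathrm i\Lambda$. Multiplying the components of an eigenvector by $\sqrt{\ell_k}$, we get a vector $z\ne0$ with
\[
\sum_{l\ne k}\frac{z_l}{c_k-c_l}=\frac{\mathrm i\Lambda z_k}{\ell_k},\qquad k=1,\dots,r .
\]
Let $\mathcal S=\{k:z_k\ne0\}$, and take
\[
\bs=\sum_{k\in\mathcal S}\be_k,\qquad P(x)=\sum_{l\in\mathcal S}z_l\prod_{m\in\mathcal S\setminus\{l\}}(x-c_m).
\]
For $k\in\mathcal S$ and $x=c_k\pm\eta\ell_k$ we have
\[
P(x)=z_k\bigl(1\pm\mathrm i\eta\Lambda+O(\eta^2)\bigr)\prod_{m\in\mathcal S\setminus\{k\}}(x-c_m).
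\]
The last product is real and has the same sign at both points. So \eqref{eq:two} holds with $\theta=\eta\Lambda+O(\eta^2)$, and Lemma~\ref{lem:counter} gives $\beta_*\le\pi/2-\eta\Lambda+O(\eta^2)$. Altogether $\cot\beta_*=\eta\Lambda+O(\eta^2)$, which is the assertion.

(4) Put $\gamma=2\pi/(n-2)$ and $\bs=(1,n)$. Define the points $y_j=4^j\in\Delta_2$ for $0\le j\le2n-1$, and the numbers $\zeta_m=2\cdot4^me^{\mathrm i\gamma}$ for $0\le m\le2n-2$. Let
\[
P(x)=\prod_{m\text{ even}}(x-\zeta_m),\qquad W(x)=\prod_{m\text{ odd}}(x-\zeta_m),\qquad g(y_j)=\frac{W(y_j)}{\prod_{l\ne j}(y_j-y_l)} .
\]
Then $\deg P=n<|\bs|$. For $i<n$, the sum $\sum_jy_j^ig(y_j)$ is a divided difference of order $2n-1$ of a polynomial of degree at most $2n-2$, so it vanishes.

The function $\alpha(t)=\arg(1-te^{-\mathrm i\gamma})$ is increasing on $[0,1/2]$, with values in $[0,\gamma]$. We have
\[
\arg(y_j-\zeta_m)=\begin{cases}-\alpha(|\zeta_m|/y_j),&m<j,\\ \pi+\gamma+\alpha(y_j/|\zeta_m|),&m\ge j.\end{cases}
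\]
In $\arg(g/P)(y_j)$ these arguments enter with alternating signs. The $2n-1-j$ terms $\pm\pi$ cancel, modulo $2\pi$, against the sign of $\prod_{l\neq j}(y_j-y_l)$. Three alternating sums of monotone sequences with values in $[0,\gamma]$ remain. Hence $|\arg(g/P)(y_j)|\le3\gamma$.

On $\Delta_1$ we have $(-1)^nP(x)=\prod_{m\text{ even}}(|x|+\zeta_m)$. At $x=-1$ each of the $n$ factors has argument at least $\gamma/2$. At $x=-L$ the sum of their arguments is at most $\gamma\sum_{m\text{ even}}|\zeta_m|/L\le\gamma$. So $\arg P$ varies on $\Delta_1$ by at least $(n/2-1)\gamma=\pi$, and \eqref{eq:two} holds with $\theta=\pi/2$ at two suitable points. Lemma~\ref{lem:counter} now applies to every $\beta>3\gamma$.
\end{proof}

\begin{Rem}
Two intervals with a common endpoint contain an affine image of the configuration in (4) for every $L$. For them no $\kappa>1$ guarantees perfectness, so the gaps cannot be dispensed with in Theorem~\ref{th:main}.
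\end{Rem}

\section{Discrete-time evolution of the measure}\label{sec:toda}

Let $f(x)=x$ and $\Delta\subset[a,b]$ with $a>0$. The evolution $\nu^{(k)}_{j;t}=\nu^{(k)}_{j+t}$ of the moments, used in \cite{ADMV,Dol}, amounts to replacing $d\mu$ by $x^td\mu$. The constant in Theorem~\ref{th:main} does not depend on the measure, so one assumption on $V$ covers all times. Following \cite{Dol}, put
\[
A^{(j)}_{\bs;t}=[\rho^{(j)}_{\bs;t}]^{-1}\rho^{(j)}_{\bs;t+1},\qquad B^{(j)}_{\bs;t}=[\rho^{(j)}_{\bs-\be_j;t+1}]^{-1}\rho^{(j)}_{\bs;t},
\]
with $B^{(j)}_{\bs;t}=0$ if $s_j=0$.

\begin{Prop}
Under the assumptions of Theorem~\ref{th:main}, these functions exist for all $(\bs,t)\in\NN_0^r\times\ZZ$, and
\begin{equation}\label{eq:Toda}
xQ_{\bs;t+1}=Q_{\bs+\be_j;t}+Q_{\bs;t}A^{(j)}_{\bs;t},\qquad Q_{\bs;t+1}=Q_{\bs;t}-\sum_iQ_{\bs-\be_i;t+1}B^{(i)}_{\bs;t}.
\end{equation}
Moreover
\[
\|A^{(j)}_{\bs;t}\|\le3b,\qquad\|[A^{(j)}_{\bs;t}]^{-1}\|\le3/a,\qquad\|B^{(j)}_{\bs;t}\|\le3b .
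\]
\end{Prop}
\begin{proof}
The system is perfect at every time, so the orthogonality argument of \cite{Dol} applies. The polynomial $xQ_{\bs;t+1}-Q_{\bs+\be_j;t}$ has degree at most $|\bs|$ and satisfies the conditions of index $\bs$ at time $t$. It is thus a right multiple of $Q_{\bs;t}$, and pairing with $x^{s_j}$ identifies the factor. The difference between the two sides of the second equation has degree less than $|\bs|$. By the definition of $B^{(i)}$, it satisfies the conditions of index $\bs$ at time $t+1$, so it vanishes. Comparing coefficients in \eqref{eq:Toda}, we get
\begin{equation}\label{eq:ABS}
A^{(j)}_{\bs;t}=S_{\bs+\be_j;t}-S_{\bs;t+1},\qquad\sum_iB^{(i)}_{\bs;t}=S_{\bs;t+1}-S_{\bs;t}.
\end{equation}

As in Corollary~\ref{cor:H}, it remains to bound the scalar coefficients. By Lemma~\ref{lem:zeros}, the zeros of $xq_{\bs;t+1}$ alternate with those of $q_{\bs+\be_j;t}$, and also with those of $q_{\bs;t}$. In both cases the leftmost zero is $0$. So for $V=1$, equations \eqref{eq:ABS} give $a\le A^{(j)}_{\bs;t}\le b$ and $\sum_iB^{(i)}_{\bs;t}\le b$. The sign of $\varrho^{(j)}_{\bs;t}$ is $(-1)^{s_{j+1}+\dots+s_r}$, hence all the scalar $B^{(j)}_{\bs;t}$ are non-negative.
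\end{proof}

Equations \eqref{eq:Toda} are the linear problem of the non-commutative multidimensional discrete-time Toda system of \cite{Dol}. In particular, \eqref{eq:ABS} and the definitions of $A^{(j)}$ and $B^{(j)}$ give its evolution equations
\[
A^{(j)}_{\bs;t+1}+\sum_iB^{(i)}_{\bs;t+1}=A^{(j)}_{\bs;t}+\sum_iB^{(i)}_{\bs+\be_j;t},\qquad
A^{(j)}_{\bs-\be_j;t+1}B^{(j)}_{\bs;t+1}=B^{(j)}_{\bs;t}A^{(j)}_{\bs;t},
\]
the second for $s_j\geq1$. For scalar Angelesco systems, boundedness of the recurrence coefficients is known from \cite{ADY}.

\section{Final remarks}

The quasideterminantal solutions of the non-commutative Hirota and Toda equations exist globally, with uniform bounds, for all operator weights in a fixed neighbourhood of the scalar ones. In the Angelesco case some restriction on the weight is necessary, and for short intervals the sufficient condition found here is asymptotically the best possible.

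Several questions remain open. We have not determined $\kappa_*$ exactly for any fixed system of intervals. As the gap closes, the lower bound on $\kappa_*-1$ that follows from Lemma~\ref{lem:Jensen} is much smaller than the upper bound $O(1/\log L)$, and we do not know the true order. Sharp thresholds for the Cauchy type and for non-linear $f$ are also unknown. Finally, matrix Nikishin systems at arbitrary multi-indices are not covered by our argument.

\end{document}
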